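# A short proof of the Brysiewicz–Maraj theorem on Lawrence lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brysiewicz and Maraj expressed the degree and the maximum likelihood degree of a Lawrence toric variety as values of a Tutte polynomial. We give a short elementary proof of both formulas. For suitable complex data, a sign argument puts every solution of the likelihood equations on a compact torus. Concavity then gives exactly one solution in each region of an arrangement on that torus, and inclusion–exclusion counts the regions. The argument applies to every integer matrix.

## 1. Introduction

Let $A\in\mathbb Z^{d\times n}$ have rank $r$ and columns $a_1,\dots,a_n$. Its Lawrence lift is

$$
\Lambda=\begin{pmatrix}A&0\\0&A\\I_n&I_n\end{pmatrix}.
$$

Let $X\subset(\mathbb C^*)^{2n}$, with coordinates $(x,y)$, be the image of the monomial map whose exponents are the columns of $\Lambda$. Its *degree* is that of its closure in $\mathbb C^{2n}$. Its *maximum likelihood (ML) degree* is the number of points $(x,y)\in X$, counted with multiplicity, that satisfy

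$$
\Lambda(x,y)=\Lambda(u,w) \tag{1}
$$

for generic data $(u,w)\in\mathbb C^{2n}$. The usual extra condition $\sum(x_j+y_j)\ne0$ is automatic, since (1) gives $x+y=u+w$.

For $S\subseteq[n]$, let $\operatorname{rk}S$ be the rank of the submatrix $A_S$ with columns indexed by $S$. A *circuit* is a minimal dependent set of columns. It is *even* or *odd* according to its size. The Tutte polynomial of $A$ is

$$
\tau(\xi,\eta)=\sum_{S\subseteq[n]}(\xi-1)^{r-\operatorname{rk}S}(\eta-1)^{|S|-\operatorname{rk}S}.
$$

Thus $\tau(1,1)$ is the number of bases, and $\tau(1,0)=\sum_{\operatorname{rk}S=r}(-1)^{|S|-r}$.

**Theorem** (Brysiewicz–Maraj [2, Theorem 1]). *Let $A$ be totally unimodular.*

- *(a) $\deg X=\tau(1,1)$.*
- *(b) If all circuits of $A$ are even, then $\operatorname{mldeg}X=\tau(1,0)$.*

### Earlier proofs

In [2], part (a) is proved from a universal Gröbner basis of the toric ideal. As noted there, it also follows from Dall's results on volumes of Lawrence polytopes [3].

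The only proof of (b) that I know in the literature is the one in [2]. It eliminates $y$, homogenizes the resulting equations, and identifies the scheme at infinity with a reciprocal linear space. It takes the degree and reducedness of that scheme from the theorem of Proudfoot and Speyer [9]. Further lemmas control dimensions and exclude solutions on the coordinate hyperplanes and at infinity.

One could also deduce (b) from Huh's theorem [5], which equates the ML degree of a smooth very affine variety with its signed Euler characteristic, together with Moci's formula for complements of toric arrangements [7]. That route leaves the counting of solutions to Huh's theorem, which rests on normal crossing compactifications and logarithmic Chern classes.

### What is new

The new step is to take *complex conjugate data*: $w=\bar u$ with $\operatorname{Re}u_j>0$ for all $j$. For such data, calculus locates every complex solution of (1) (Lemma 1). Both parts of the theorem follow from this one count, and none of the results above is used. The count also gives the ML degree for every integer matrix (Section 5), including the odd-circuit and non-unimodular cases not covered by [2].

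The other ideas have precedents. Finding one critical point per region by concavity is Varchenko's method for real hyperplane arrangements [10]. Lemma 2 is the known count of regions of a toric arrangement [4, 7]. That generic rescaling makes the ML degree of a toric variety equal to its degree appears in [6, Theorem 3.2] and [1]. We prove what we need of each.

### Background used

We use the Euler characteristic of a finite cell complex and two textbook facts (see [8, Chapters 3 and 5]). Let $V$ be an irreducible complex variety of dimension $k$, and let $f\colon V\to\mathbb C^k$ be a morphism.

- **(F1)** Over a nonempty Zariski open subset of $\mathbb C^k$, the fibres of $f$ are reduced and have the same finite cardinality.
- **(F2)** If $V\subset\mathbb C^m$ is a closed cone and $f$ is a linear map with $V\cap\ker f=\{0\}$, then this cardinality is $\deg V$.

The second is Bézout's theorem for a linear section with no points at infinity.

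## 2. Setup

Since $\ker\Lambda=\{(v,-v):v\in\ker A\}$, the variety $X$, the solutions of (1), the circuits and $\tau$ depend only on $\ker A$. We may therefore assume that

> $A$ has $r$ rows and its columns generate $\mathbb Z^r$.

If $A$ is totally unimodular, delete redundant rows; this preserves total unimodularity. In general, take as rows a basis of the lattice of integer vectors in the row space.

Let $S^1\subset\mathbb C^*$ be the unit circle. Fix $c\in(S^1)^n$, with $c_j\ne-1$ whenever $a_j=0$. For $t\in(\mathbb C^*)^r$ put $q_j=q_j(t)=c_jt^{a_j}$, and define

$$
X_c=\{(x,y)\in(\mathbb C^*)^{2n}:\ \text{for some } t,\ \ x_j/y_j=q_j(t)\text{ for all }j\}.
$$

The parameter $t$ is unique, because the $a_j$ generate $\mathbb Z^r$. For $c=\mathbf 1=(1,\dots,1)$ we get $X$, and every $X_c$ is obtained from $X$ by rescaling coordinates. It is irreducible of dimension $n+r=\operatorname{rank}\Lambda$.

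Apply (F1) to $\Lambda\colon X_c\to\operatorname{im}\Lambda$. For generic $(u,w)$, the system (1) has a constant number $N(c)$ of solutions on $X_c$, each of multiplicity one. In particular, $\operatorname{mldeg}X=N(\mathbf 1)$.

In the compact torus $\mathbb T=(S^1)^r$, define

$$
H_j=\{t\in\mathbb T:q_j(t)=-1\},\qquad H_S=\bigcap_{j\in S}H_j,\qquad H_\emptyset=\mathbb T.
$$

The components of $\mathbb T\setminus\bigcup_jH_j$ are called *regions*.

To describe them, write $t=(e^{2i\theta_1},\dots,e^{2i\theta_r})$ and $c_j=e^{2i\gamma_j}$, and put $\ell_j(\theta)=a_j\cdot\theta+\gamma_j$. Then $q_j=e^{2i\ell_j}$. So $H_j$ lifts to $\{\cos\ell_j=0\}\subset\mathbb R^r$, a family of equally spaced parallel hyperplanes (empty if $a_j=0$).

Since the $a_j$ span $\mathbb R^r$, these hyperplanes cut $\mathbb R^r$ into bounded convex polytopes. Translations by $\pi\mathbb Z^r$ permute their relatively open faces, and do so freely because the faces are bounded. Hence each face maps injectively to $\mathbb T$, and the images form a finite cell decomposition of $\mathbb T$. Each $H_S$ is a subcomplex. The regions are the $r$-cells, which are exactly the cells lying in no $H_j$.

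## 3. Counting the solutions

**Lemma 1.** *Let $u=s+ib$ and $w=s-ib$, with $s\in\mathbb R_{>0}^n$ and $b\in\mathbb R^n$. Then the parameter $t$ of every solution of (1) on $X_c$ lies in a region, and each region contains exactly one such parameter. Consequently $N(c)$ is the number of regions.*

*Proof.* The system (1) is equivalent to $x+y=2s$ and $A(x-y)=2iAb$. Since $x_j=q_jy_j$, the first equation says that $q_j\neq-1$ and $y_j=2s_j/(q_j+1)$ for all $j$. So the solutions correspond bijectively to the $t\in(\mathbb C^*)^r$ with all $q_j\neq-1$ and

$$
\sum_j s_j\,\frac{q_j-1}{q_j+1}\,a_j=iAb. \tag{2}
$$

*Every solution lies on $\mathbb T$.* Put $\rho=(\log|t_1|,\dots,\log|t_r|)$, so that $a_j\cdot\rho=\log|q_j|$. Take the real part of (2), and then its dot product with $\rho$:

$$
\sum_j s_j\,\frac{|q_j|^2-1}{|q_j+1|^2}\,\log|q_j|=0.
$$

Each term is nonnegative and vanishes only if $|q_j|=1$. Hence $a_j\cdot\rho=0$ for all $j$. So $\rho=0$, that is, $t\in\mathbb T$.

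*Each region contains one solution.* On $\mathbb T$ we have $(q_j-1)/(q_j+1)=i\tan\ell_j(\theta)$. So (2) says exactly that $\theta$ is a critical point of

$$
F(\theta)=(Ab)\cdot\theta+\sum_j s_j\log|\cos\ell_j(\theta)|.
$$

Lift a given region to a bounded open polytope $P\subset\mathbb R^r$. On $P$ the Hessian of $F$ is $-\sum_j s_j\,a_ja_j^{\mathsf T}/\cos^2\ell_j$, which is negative definite. Also $F\to-\infty$ at the boundary of $P$. Thus $F$ has exactly one critical point in $P$, its maximum.

*Such data can be chosen generic.* The map $(s,b)\mapsto(s+ib,s-ib)$ is a linear automorphism of $\mathbb C^{2n}$, and no nonzero polynomial vanishes on all of $\mathbb R_{>0}^n\times\mathbb R^n$. So some of our data lie in the Zariski open set where (1) has exactly $N(c)$ solutions. ∎

**Lemma 2.** *The number of regions, and hence $N(c)$, equals*

$$
\sum_{\operatorname{rk}S=r}(-1)^{|S|-r}\,|H_S|. \tag{3}
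$$

*Proof.* For a cell $\sigma$, let $J(\sigma)=\{j:\sigma\subset H_j\}$. Computing Euler characteristics cell by cell gives

$$
\sum_{S\subseteq[n]}(-1)^{|S|}\chi(H_S)
=\sum_\sigma(-1)^{\dim\sigma}\sum_{S\subseteq J(\sigma)}(-1)^{|S|}
=(-1)^r\,\#\{\text{regions}\},
$$

because the inner sum vanishes unless $J(\sigma)=\emptyset$.

A nonempty $H_S$ is a coset of the group $\{t\in\mathbb T:t^{a_j}=1\text{ for all }j\in S\}$. It is therefore a finite disjoint union of tori of dimension $r-\operatorname{rk}S$. So $\chi(H_S)=0$ if $\operatorname{rk}S<r$, and $\chi(H_S)=|H_S|$ if $\operatorname{rk}S=r$. ∎

For a basis $B$, the homomorphism $t\mapsto(t^{a_j})_{j\in B}$ maps $\mathbb T$ onto $(S^1)^B$ with kernel of order $|\det A_B|$. Therefore

$$
|H_B|=|\det A_B|, \tag{4}
$$

which is $1$ when $A$ is totally unimodular.

## 4. Proof of the theorem

**Part (b).** Take $c=\mathbf 1$. Let $\operatorname{rk}S=r$, and choose a basis $B\subseteq S$. By (4), $H_B$ is a single point $t$.

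For $j\in S\setminus B$, Cramer's rule gives $a_j=\sum_{k\in B}\varepsilon_ka_k$ with $\varepsilon_k\in\{0,\pm1\}$. The set $\{j\}\cup\{k:\varepsilon_k\ne0\}$ is a circuit contained in $S$. It is even, so the number of nonzero $\varepsilon_k$ is odd, and

$$
t^{a_j}=\prod_{k\in B}(-1)^{\varepsilon_k}=-1.
$$

Thus $H_S=\{t\}$. Now (3) reads

$$
\operatorname{mldeg}X=N(\mathbf 1)=\sum_{\operatorname{rk}S=r}(-1)^{|S|-r}=\tau(1,0).
$$

**Part (a).** Choose $c\in(S^1)^n$ with $c^v\ne\pm1$ for all nonzero $v\in\mathbb Z^n$. This excludes only a set of measure zero. If $S$ is dependent, there is a nonzero integer vector $v\in\ker A$ supported in $S$, and

$$
\prod_{j\in S}q_j(t)^{v_j}=c^v\neq\pm1\qquad\text{for all }t. \tag{5}
$$

This has two consequences.

First, $H_S=\emptyset$ for every dependent $S$. So only bases contribute to (3), and (4) gives $N(c)=\sum_B|\det A_B|$.

Second, the cone $\overline{X_c}\subset\mathbb C^{2n}$ meets $\ker\Lambda$ only at $0$. Indeed, a nonzero point of $\ker\Lambda$ has the form $(z,-z)$, where the support $S$ of $z$ is dependent. Take $v$ as in (5). The function $\prod_{j\in S}(x_j/y_j)^{v_j}$ is regular at $(z,-z)$ and has value $\pm1$ there, whereas on $X_c$ it is the constant $c^v\ne\pm1$. So $(z,-z)\notin\overline{X_c}$.

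By (F2), a generic fibre of $\Lambda$ on $\overline{X_c}$ has $\deg X_c=\deg X$ points. It misses $\overline{X_c}\setminus X_c$, which has dimension less than $n+r$. Therefore

$$
\deg X=N(c)=\sum_{B\text{ a basis}}|\det A_B|. \tag{6}
$$

For totally unimodular $A$, this is the number of bases, $\tau(1,1)$. ∎

## 5. Dropping the hypotheses

The hypotheses of the theorem were used only to evaluate the terms of (3) and (6), so the same proof gives more.

**Corollary.** *Let $A$ be any integer matrix, normalized as in Section 2. Then $\deg X$ is given by (6), and $\operatorname{mldeg}X$ is the number of components of*

$$
\{t\in(S^1)^r:\ t^{a_j}\ne-1\text{ for all }j\}.
$$

*If $A$ is totally unimodular, with odd circuits allowed, then*

$$
\operatorname{mldeg}X=\sum_{\substack{\operatorname{rk}S=r\\ S\text{ contains no odd circuit}}}(-1)^{|S|-r}.
$$

*Proof.* Only the last formula remains. Take $c=\mathbf 1$ and $\operatorname{rk}S=r$. If $S$ contains no odd circuit, the proof of (b) gives $|H_S|=1$.

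Suppose $S$ contains an odd circuit $C$. By Cramer's rule, there is a relation $\sum_{j\in C}\pm a_j=0$. A point of $H_S$ would then give $1=(-1)^{|C|}=-1$, so $H_S=\emptyset$. Now apply (3). ∎

For example, let $A$ be the incidence matrix of an orientation of $K_4$. The connected bipartite spanning subgraphs of $K_4$ are its 16 spanning trees and its 3 four-cycles. So $X$ has degree $16$ and ML degree $16-3=13$, whereas $\tau(1,0)=6$.
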